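# The Rellich identities for the Hilbert transform by a square root and a contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carro, Naibo and Soria-Carro proved two weighted identities for the Hilbert transform $H$, associated with a conformal map $\Phi$ onto the domain above a Lipschitz graph. We show that they are the unweighted identity $\int (g+iHg)^2=0$ after the substitution $f+iHf=\sqrt{\Phi'}\,(g+iHg)$. The function $g$ is the fixed point of a contraction of $L^2(\mathbb R)$. The proof treats every admissible $f$ at once and uses no weighted inequality. The weighted inequality follows afterwards, with the best constant.

## 1. The theorem and its earlier proofs

Write
$$H_\varepsilon f(x)=\frac1\pi\int_{|x-t|>\varepsilon}\frac{f(t)}{x-t}\,dt,\qquad Hf(x)=\lim_{\varepsilon\to0}H_\varepsilon f(x).$$
Let $\gamma:\mathbb R\to\mathbb R$ be Lipschitz with constant $k$, and let $\Omega=\{x+iy:y>\gamma(x)\}$. Let $\Phi$ be a conformal map of the upper half-plane $\mathbb C_+$ onto $\Omega$ with $\Phi(\infty)=\infty$. By Carathéodory's theorem, $\Phi$ extends continuously to $\mathbb C_+\cup\mathbb R$. On $\mathbb R$, $\Phi'$ denotes the nontangential limit, which agrees a.e. with the derivative of $\Phi|_{\mathbb R}$ (see the end of Section 4).

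The main result of [1] is the following.

**Theorem 1** (Carro–Naibo–Soria-Carro [1, Theorem 1.2]). *For every real-valued $f\in L^2(|\Phi'|^{-1})$,*
$$\int_{\mathbb R}(Hf)^2\operatorname{Re}\frac1{\Phi'}\,dx=\int_{\mathbb R}f^2\operatorname{Re}\frac1{\Phi'}\,dx-2\int_{\mathbb R}f\,Hf\operatorname{Im}\frac1{\Phi'}\,dx,$$
$$\int_{\mathbb R}(Hf)^2\operatorname{Im}\frac1{\Phi'}\,dx=\int_{\mathbb R}f^2\operatorname{Im}\frac1{\Phi'}\,dx+2\int_{\mathbb R}f\,Hf\operatorname{Re}\frac1{\Phi'}\,dx.$$

These are the real and imaginary parts of
$$\int_{\mathbb R}\frac{(f+iHf)^2}{\Phi'}\,dx=0.\tag{1}$$

### Earlier proofs

I know of two routes to Theorem 1.

*The PDE route.* The proof in [1] takes the solution of the $L^2$ Neumann problem in $\Omega$ from [2], together with its nontangential maximal estimate. That solution rests on Kenig's theorem $|\Phi'|\in A_2$ [3] and on weighted norm inequalities. The proof then applies Rellich's identity in the unbounded Lipschitz domain $\Omega$ and changes variables.

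*The complex-variable route.* This is the shorter one. As noted in [1], the proof of Lemma 10 of Hunt, Muckenhoupt and Wheeden [4] gives the analogue of (1) for $f\in C_c^\infty$ and an analytic weight of Helson–Szegő type [5]. To reach Theorem 1 this way, one must:

1. bound $\arg\Phi'$;
2. prove (1) for test functions;
3. obtain the boundedness of $H$ on $L^2(|\Phi'|^{-1})$, from $A_2$ theory or by an absorption argument;
4. pass to general $f$ by approximation.

One can instead argue that the integrand in (1) lies in the Hardy space $\mathcal H^1$. Its integrability, however, is exactly the statement $Hf\in L^2(|\Phi'|^{-1})$, so the weighted estimate is again needed first.

### What is new

Both routes start from $f+iHf$ and have to estimate it. We go in the opposite direction and construct the quotient $(f+iHf)/\sqrt{\Phi'}$ directly in unweighted $L^2$.

**Theorem 2.** *Let $p$ be holomorphic and zero-free in $\mathbb C_+$, with $|\arg p|\le\theta<\pi/2$. Then $p$ has finite nonzero nontangential limits a.e. For every real-valued $f\in L^2(|p|^{-1})$, the principal value $Hf$ exists a.e., and there is a real-valued $g\in L^2(\mathbb R)$ such that*
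$$f+iHf=\sqrt p\,(g+iHg)\quad\text{a.e.}\tag{2}$$

For $p=\Phi'$, squaring (2) turns (1) into $\int(g+iHg)^2=0$.

The reason Theorem 2 is easy is that the square root halves the angle. If $\sqrt p=a+ib$, then $|b/a|\le\tan(\theta/2)<1$, however large the Lipschitz constant is. Since $H$ is an isometry of $L^2(\mathbb R)$, the real part of (2), namely $f=ag-bHg$, can be solved by iteration.

This fixed-point argument replaces items 2–4 above. There is no class of test functions, no contour integral, no preliminary weighted estimate and no density argument. Item 1 is common to all the proofs, and we prove it from the Schwarz–Pick lemma. No result of [1]–[5] is used.

The new contribution is this proof of Theorem 1; its ingredients are classical. Multiplication by $\sqrt{\Phi'}$ is the usual way to transplant $\mathcal H^2$ under a conformal map. Solving a Riemann boundary problem with a sectorial coefficient by contraction, and relating such problems to weighted inequalities, goes back to Simonenko [6].

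## 2. The unweighted facts used

Let $\mathcal H^2$ be the Hardy space of $\mathbb C_+$. We use two textbook facts; see [7, Chapter 11] and [8, Section 5.1].

**(A)** $H$ is an isometry of $L^2(\mathbb R)$. Functions in $\mathcal H^2$ have boundary values, both nontangentially a.e. and in $L^2$. These boundary values are exactly the functions $g+iHg$ with $g\in L^2(\mathbb R)$ real. Equivalently, they are the $L^2$ functions whose Fourier transform vanishes on $(-\infty,0)$.

**(B)** If $h=FG$ with $F,G\in\mathcal H^2$, then $\int_{\mathbb R}h=0$ and $Hh=-ih$ a.e.

For completeness, here is why (B) holds. We have $h\in L^1$, and $\hat h=\hat F*\hat G$ vanishes on $(-\infty,0]$. Hence $\int h=0$ and $Q_y*h=-iP_y*h$, where $P_y$ and $Q_y$ are the Poisson and conjugate Poisson kernels. Now let $y\to0$, and recall that $P_y*h\to h$ and $Q_y*h-H_yh\to0$ at every Lebesgue point of an integrable function $h$.

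## 3. Proof of Theorem 2

Let $S=\sqrt p$ be the principal square root, so that $|\arg S|\le\theta/2<\pi/4$.

**Step 1: $S/(z+i)\in\mathcal H^2$.** Expand $S=\sum_{n\ge0}c_n\zeta^n$ in the disc variable $\zeta=(z-i)/(z+i)$. Average the inequality $|S|^2\le\sec\theta\operatorname{Re}p$ over the circle $|\zeta|=r$ and let $r\to1$. Parseval's identity and the mean value property give
$$\sum_{n\ge0}|c_n|^2\le\sec\theta\,\operatorname{Re}p(i).$$
The functions $\zeta^n/(z+i)$ are orthogonal in $\mathcal H^2$ and have equal norms, so $S/(z+i)\in\mathcal H^2$.

The same argument applies to $1/S$. Thus $S$ and $p$ have finite nonzero nontangential limits a.e.

**Step 2: the real part of (2).** On $\mathbb R$ write $S=a+ib$. Then
$$a\ge|p|^{1/2}\cos(\theta/2),\qquad |b/a|\le\tan(\theta/2)<1.$$
The first inequality gives $f/a\in L^2(\mathbb R)$. By the second and (A), the map
$$g\longmapsto \frac fa+\frac ba\,Hg$$
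is a contraction of real $L^2(\mathbb R)$. Let $g$ be its fixed point, and put $E=S\,(g+iHg)$. Then
$$\operatorname{Re}E=ag-bHg=f.$$

**Step 3: the imaginary part of (2).** By Step 1 and (A), $h=E/(x+i)$ is a product of two $\mathcal H^2$ functions. Multiply the identity $\frac{t+i}{x-t}=\frac{x+i}{x-t}-1$ by $h(t)/\pi$ and integrate over $|x-t|>\varepsilon$:
$$H_\varepsilon E(x)=(x+i)H_\varepsilon h(x)-\frac1\pi\int_{|x-t|>\varepsilon}h(t)\,dt.$$
All the integrals converge absolutely, since $h\in L^1$. By (B), as $\varepsilon\to0$ the right side tends a.e. to $-i(x+i)h(x)=-iE(x)$. Taking real parts shows that $Hf$ exists a.e. and equals $\operatorname{Im}E$. Thus $f+iHf=E$, which is (2). ∎

## 4. Proof of Theorem 1

It remains to check that $p=\Phi'$ satisfies the hypothesis of Theorem 2. This is well known; see [3, Section 1] or [9, Theorem 1.9(b)]. We include a proof by the classical Julia–Wolff argument, as used for semigroups of analytic maps in [10].

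**Lemma 3.** *We have $|\arg\Phi'|\le\arctan k$ in $\mathbb C_+$.*

*Proof.* Let $v\ne0$ satisfy $\operatorname{Im}v\ge k|\operatorname{Re}v|$. Then $\Omega+v\subset\Omega$, so $\varphi=\Phi^{-1}(\Phi+v)$ maps $\mathbb C_+$ into itself. Fix $z_0\in\mathbb C_+$, and put $z_{n+1}=\varphi(z_n)$ and $y_n=\operatorname{Im}z_n$.

Since $\Phi(z_n)=\Phi(z_0)+nv$ and $\Phi$ is bounded on bounded sets, $|z_n|\to\infty$. As $y_n\le|z_n|$, it follows that $d_n:=|z_n-z_0|^2/y_n\to\infty$.

By the Schwarz–Pick lemma, $\varphi$ does not increase $|z-z'|^2/(\operatorname{Im}z\operatorname{Im}z')$. For the pair $z_n,z_0$ with $n\ge1$, this reads
$$d_{n+1}\le\frac{y_1}{y_0}\left|\frac{z_{n+1}-z_0}{z_{n+1}-z_1}\right|^2d_n.$$
The middle factor tends to $1$, so $y_1<y_0$ would force $d_n\to0$. Hence $y_1\ge y_0$.

Applying this to $tv$ gives $\operatorname{Im}\Phi^{-1}(\Phi(z_0)+tv)\ge\operatorname{Im}z_0$ for all $t>0$. Differentiating at $t=0$ gives $\operatorname{Im}\big(v/\Phi'(z_0)\big)\ge0$. The choices $v=i$ and $v=\pm1+ik$ yield $\operatorname{Re}(1/\Phi')\ge0$ and $|\operatorname{Im}(1/\Phi')|\le k\operatorname{Re}(1/\Phi')$. ∎

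*Proof of Theorem 1.* By Lemma 3 and Theorem 2, $f+iHf=\sqrt{\Phi'}\,G$ with $G\in\mathcal H^2$. Hence $(f^2+(Hf)^2)/|\Phi'|=|G|^2$ is integrable, and all six integrals in Theorem 1 converge absolutely. By (B),
$$\int_{\mathbb R}\frac{(f+iHf)^2}{\Phi'}\,dx=\int_{\mathbb R}G^2\,dx=0.$$
Take real and imaginary parts. ∎

Step 1 also shows that the two meanings of $\Phi'$ on $\mathbb R$ agree. Together with (A), it gives $\Phi'(\cdot+iy)\to\Phi'$ in $L^1_{\rm loc}$ as $y\to0$. Therefore $\Phi(x_2)-\Phi(x_1)=\int_{x_1}^{x_2}\Phi'\,dx$ for all real $x_1<x_2$.

## 5. A by-product: the sharp weighted bounds

The proof of Theorem 1 is complete. We now show that (2) also gives the other theorem stated in the introduction of [1].

For $u\in L^\infty(\mathbb R)$ let
$$Ku(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}u(t)\Big(\frac1{x-t}+\frac{\chi_{\{|t|>1\}}}t\Big)dt.$$
Following [1], define the Helson–Szegő constant of a weight $w$ by
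$$[w]=\inf\Big\{e^{(\operatorname{osc}f_1)/2}\sec\|f_2\|_\infty\;:\;w=e^{f_1+Kf_2},\ f_1,f_2\in L^\infty\text{ real},\ \|f_2\|_\infty<\pi/2\Big\},$$
where $\operatorname{osc}f_1=\sup f_1-\inf f_1$. It is finite exactly when $w\in A_2$ [4, 5], although we do not need this. Theorem 1.1 of [1] states that $\|H\|_{L^2(w)\to L^2(w)}\lesssim[w]$ and that the linear dependence is sharp.

**Corollary 4.**

*(a) For $p$ as in Theorem 2, the norm of $H$ on $L^2(|p|^{-1})$ is at most $\sec\theta+\tan\theta$. In particular, its norm on $L^2(|\Phi'|^{-1})$ is at most $k+\sqrt{1+k^2}$.*

*(b) If $[w]<\infty$, the norm of $H$ on $L^2(w)$ is at most $[w]+\sqrt{[w]^2-1}$.*

*(c) Let $0\le\beta<1$ and $\theta=\pi\beta/2$. Equality holds in (a) for $p=(-iz)^{-\beta}$. Equality holds in (b) for $w=|x|^\beta$, and $[w]=\sec\theta$.*

Part (a) removes the factor $2+\sqrt3$ from the second inequality of [1, Theorem 3.3]. I do not claim the constant itself as new: on the circle, exact weighted norms are known through the Feldman–Krupnik–Markus formula; see [11].

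*Proof.* Since $H$ has a real kernel, it suffices to consider real $f$.

(a) Let $\|\cdot\|_*$ be the norm of $L^2(|p|^{-1})$, and let $\alpha=\arg\sqrt p$, so that $|\alpha|\le\theta/2$. By (2), $f|p|^{-1/2}=g\cos\alpha-(Hg)\sin\alpha$. The triangle inequality and (A) give
$$\|f\|_*\ge\Big(\cos\frac\theta2-\sin\frac\theta2\Big)\|g\|_2=\sqrt{1-\sin\theta}\,\|g\|_2.$$
Taking moduli in (2) gives $\|f\|_*^2+\|Hf\|_*^2=2\|g\|_2^2$. Therefore
$$\|Hf\|_*^2\le\frac{1+\sin\theta}{1-\sin\theta}\,\|f\|_*^2=(\sec\theta+\tan\theta)^2\|f\|_*^2.$$

(b) Let $w=e^{f_1+Kf_2}$ with $\theta=\|f_2\|_\infty<\pi/2$. The function
$$L(z)=\frac1\pi\int_{\mathbb R}f_2(t)\Big(\frac1{z-t}+\frac{\chi_{\{|t|>1\}}}t\Big)dt$$
is holomorphic in $\mathbb C_+$, and $\operatorname{Im}L(x+iy)=-P_y*f_2(x)$ is bounded in modulus by $\theta$.

Also $\operatorname{Re}L(x+iy)\to Kf_2(x)$ a.e. as $y\to0$. To see this on $(-N,N)$, apply $Q_y*h-H_yh\to0$ to $h=f_2\chi_{[-N,N]}$; the contribution of $f_2-h$ is continuous up to that interval.

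Thus (a) applies to $p=e^{-L}$, for which $|p|^{-1}=e^{-f_1}w$ on $\mathbb R$. Put $m=e^{(\operatorname{osc}f_1)/2}\ge1$ and $q=m\sec\theta$. The norm of $H$ on $L^2(w)$ is then at most
$$m(\sec\theta+\tan\theta)=q+\sqrt{q^2-m^2}\le q+\sqrt{q^2-1}.$$
Take the infimum over all representations of $w$.

(c) Direct integration gives $K(\operatorname{sgn})=\frac2\pi\log|x|$. Hence $w=|x|^\beta=e^{K(\theta\operatorname{sgn})}$ and $[w]\le\sec\theta$. Also $w=|p|^{-1}$ on $\mathbb R$ and $|\arg p|\le\theta$.

For $\lambda>(1+\beta)/2$, the function $F_\lambda=(1-iz)^{-\lambda}$ lies in $\mathcal H^2\cap L^2(w)$, and its argument on $\mathbb R$ is $\lambda\arctan x$. Let $u_\lambda=\operatorname{Re}F_\lambda$, and let $\mu_\lambda$ be the probability measure proportional to $(1+x^2)^{-\lambda}|x|^\beta dx$. As $\lambda\downarrow(1+\beta)/2$, the $\mu_\lambda$-measure of every bounded set tends to $0$. Consequently
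$$\frac{\|Hu_\lambda\|_{L^2(w)}^2}{\|u_\lambda\|_{L^2(w)}^2}=\frac{\int\sin^2(\lambda\arctan x)\,d\mu_\lambda}{\int\cos^2(\lambda\arctan x)\,d\mu_\lambda}\longrightarrow\tan^2\Big(\frac\pi4+\frac\theta2\Big)=(\sec\theta+\tan\theta)^2.$$
Combining this with (b),
$$\sec\theta+\tan\theta\le\|H\|_{L^2(w)\to L^2(w)}\le[w]+\sqrt{[w]^2-1}\le\sec\theta+\tan\theta.$$
So equality holds throughout, and $[w]=\sec\theta$. ∎

## References

1. M. J. Carro, V. Naibo and M. Soria-Carro, *Rellich identities for the Hilbert transform*, J. Funct. Anal. 286 (2024), Paper No. 110271; arXiv:2405.02725.
2. M. J. Carro, V. Naibo and C. Ortiz-Caraballo, *The Neumann problem in graph Lipschitz domains in the plane*, Math. Ann. 385 (2023), 17–57.
3. C. E. Kenig, *Weighted $H^p$ spaces on Lipschitz domains*, Amer. J. Math. 102 (1980), 129–163.
4. R. Hunt, B. Muckenhoupt and R. Wheeden, *Weighted norm inequalities for the conjugate function and Hilbert transform*, Trans. Amer. Math. Soc. 176 (1973), 227–251.
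5. H. Helson and G. Szegő, *A problem in prediction theory*, Ann. Mat. Pura Appl. (4) 51 (1960), 107–138.
6. I. B. Simonenko, *The Riemann boundary-value problem for $n$ pairs of functions with measurable coefficients and its application to the study of singular integrals in $L_p$ spaces with weights*, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 277–306.
7. P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.
8. L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.
9. D. S. Jerison and C. E. Kenig, *The homogeneous and inhomogeneous Dirichlet problem*, arXiv:2602.19551 (2026).
10. E. Berkson and H. Porta, *Semigroups of analytic functions and composition operators*, Michigan Math. J. 25 (1978), 101–115.
11. T. Nakazi and T. Yamamoto, *Norms of some singular integral operators on weighted $L^2$ spaces*, J. Operator Theory 50 (2003), 311–330.
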